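# Bounded momentum for the relativistic pendulum via the contraction principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marò proved, using Moser's twist theorem, that every solution of the relativistic pendulum with periodic zero-mean forcing has bounded momentum. We give a short proof that quotes no KAM theorem. It uses one change of variables, Parseval's identity, Banach's fixed point theorem and the intermediate value theorem. It needs less smoothness, and it bounds the oscillation of the momentum by a constant that is the same for all solutions.

## 1. Introduction

Let $f$ be continuous and $T$-periodic, let $g$ be $S$-periodic, and let both have mean zero. In terms of the momentum $p=\dot x/\sqrt{1-\dot x^2}$, the equation
$$\frac{d}{dt}\frac{\dot x}{\sqrt{1-\dot x^2}}=g(x)+f(t)$$
becomes
$$\dot x=v(p):=\frac{p}{\sqrt{1+p^2}},\qquad \dot p=g(x)+f(t).\tag{1}$$
The forced relativistic pendulum is the case where $g$ is a negative multiple of $\sin x$. The vector field is bounded, so solutions exist for all time.

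**Theorem 1.** *If $g\in C^5$, there is a constant $C_{f,g}$ such that every solution of (1) satisfies*
$$|p(t)-p(0)|\le C_{f,g}\qquad\text{for all }t\in\mathbb R .$$
*In particular $\sup_t|p(t)|<\infty$.*

### Previous work

The main theorem of Marò [7, Theorem 1] states that $\sup_t|p(t)|<\infty$ for every solution when $g\in C^7$. It is the relativistic counterpart of results of Levi [5] and You [11]. I know of no other proof of it.

Marò makes two changes of variables and expands the Poincaré map to second order in a small parameter. He derives the intersection property from an exactness result in [8]. He then quotes Moser's small twist theorem [9], in a version that comes from Herman's monographs [3]. The main difficulty lies in that quoted theorem. (The paper [7] also contains results of Aubry–Mather type, which we do not discuss.)

Several routes to invariant curves avoid Newton iteration. Herman [3] combines the Schauder–Tychonoff theorem with his theory of circle diffeomorphisms. Katznelson and Ornstein [4] and Liu and Wang [6] estimate distortion along Aubry–Mather sets. Alazard and Shao [1] use paradifferential calculus.

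### What is new

1. **The invariant curves come from one explicit contraction on a ball of $L^2$** (Section 2). It produces the curve and the dynamics on it together. We need no smoothing operators, conjugacy theorem for circle maps, variational theory or paradifferential calculus.
2. **The reduction is one substitution and one estimate** (Section 3). The Poincaré map is not expanded, and the twist condition is replaced by a sign condition.
3. **The result is stronger.** The bound is uniform over all solutions, and $C^7$ is lowered to $C^5$. The optional Section 4 lowers it to $C^3$.

### Borrowed ideas

Proposition 2 below is a variant of known invariant curve theorems, and our contribution is its short proof. Two ideas in that proof are Herman's [3]. One is to work in $L^2$ with a rotation number of constant type, so that small divisors cost exactly one derivative. The other is to differentiate the invariance equation and take logarithms. Delshams and Ortega [2] recently used these ideas for skew products over a rigid rotation. Looking first for a translated curve is due to Rüssmann [10]. Our substitution (9) modifies the one in [7] by a factor $1/c$.

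### Notation

We write $\mathbb T=\mathbb R/\mathbb Z$. The symbol $\int$ without limits means $\int_0^1$, and $\|\cdot\|$ is the norm of $L^2(0,1)$. The Sobolev space $H^k$ consists of functions with $k$ derivatives in $L^2$. Recall that $H^1(0,1)$ is a Banach algebra embedded in $C[0,1]$. The $C^k$ norm is the largest supremum norm of a derivative of order at most $k$.

## 2. Invariant graphs

**Proposition 2.** *There is an absolute constant $\delta>0$ with the following property. Let $M>0$, and let $\alpha=(m+\sqrt2)/n$ with integers $m$ and $n\ge1$. Let*
$$\Phi(x,y)=\bigl(x+\alpha+A(x,y),\;y+B(x,y)\bigr),\qquad x\in\mathbb R,\ |y|\le M+2,$$
*where $A$ and $B$ are $1$-periodic in $x$ and have $C^5$ norms at most $\varepsilon\le\delta/n$. Suppose that*

**(a)** *$\det D\Phi=1$, and $\Phi$ preserves $\oint y\,dx$ for $C^1$ loops going once around the cylinder;*

**(b)** *$A>0$ for $y\ge M$, and $A<0$ for $y\le -M$.*

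*Then there is a continuous $1$-periodic function $w$, with $|w|\le M+2$, whose graph is mapped onto itself by $\Phi$.*

We will attach to each curve a quantity $\sigma$ that determines it up to translation. The increment of $\sigma$ under $\Phi$ turns out to be one derivative smoother than $\sigma$ itself. This gain cancels the loss caused by the small divisors.

*Proof.* We take $\delta\le 1/4$, and $C$ denotes absolute constants.

**Step 1. Small divisors cost one derivative.** Let $k\ge1$, and let $l$ be the integer nearest to $k\sqrt2$. Then $1\le|2k^2-l^2|\le 4k\,|k\sqrt2-l|$, so
$$|e^{\pm2\pi ik\alpha}-1|\ \ge\ 4\operatorname{dist}(k\alpha,\mathbb Z)\ \ge\ \frac4n\operatorname{dist}(k\sqrt2,\mathbb Z)\ \ge\ \frac1{nk}.$$
For $h\in H^1(\mathbb T)$ put
$$Lh(\theta)=\sum_{k\ne0}\frac{\hat h(k)}{e^{2\pi ik\alpha}-1}\,e^{2\pi ik\theta}.$$
By Parseval's identity,
$$\|Lh\|\le n\|h'\|,\qquad Lh(\cdot+\alpha)-Lh=h-\textstyle\int h.\tag{2}$$

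**Step 2. Coordinates on the space of curves.** By a *curve* we mean a parametrized graph
$$K(\theta)=\bigl(u(\theta),w(u(\theta))\bigr),\qquad u-\mathrm{id}\in H^2(\mathbb T),\quad a:=u'>0,\quad w\in H^3(\mathbb T).$$
Write $w_i=w^{(i)}\circ u$. Let $\mathcal H$ be $L^2(\mathbb T;\mathbb R^2)$ modulo constants, each class being represented by its member of mean zero. Define
$$j(K)=(a,u,w_0,w_1,w_2)\in H^1(0,1)^5,\qquad \sigma(K)=\bigl(a'/a,\ a^4w_3\bigr)\in\mathcal H .$$

For each $s=(s_1,s_2)\in\mathcal H$ and $\mu\in\mathbb R$ there is exactly one curve $K_{s,\mu}$ with
$$\sigma(K_{s,\mu})=s,\qquad u(0)=0,\qquad \textstyle\int w=\mu .$$
Indeed, every curve satisfies $\int a'/a=0$, $\int a=1$ and $\int aw_3=\int w'''=0$. With $b(\theta)=\int_0^\theta s_1$, these conditions force
$$a=\frac{e^{b}}{\int e^{b}},\qquad u(\theta)=\int_0^\theta a,\qquad w_3=\frac{s_2-\kappa}{a^4},\qquad \kappa=\frac{\int s_2a^{-3}}{\int a^{-3}}.\tag{3}$$
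Conversely, with these definitions $w_3\circ u^{-1}$ lies in $L^2(\mathbb T)$ and has mean zero. It is therefore the third derivative of exactly one $w\in H^3(\mathbb T)$ of mean $\mu$. Explicitly, let $I_ah$ be the primitive of $ah$ normalized by $\int a\,I_ah=0$. Then
$$w_2=I_aw_3,\qquad w_1=I_aw_2,\qquad w_0=\mu+I_aw_1.\tag{4}$$

Translations of the plane carry curves to curves and do not change $\sigma$. So every curve with $\sigma=s$ is a translate of $K_{s,0}$. In particular, *two curves with the same $\sigma$ differ by a translation.*

Formulas (3) and (4) are built from integration, products, the exponential in $H^1$, and division by positive numbers (note that $a^{-1}=e^{-b}\int e^b$). Products are bounded bilinear maps $H^1\times H^1\to H^1$ and $H^1\times L^2\to L^2$, and integration maps $L^2$ boundedly into $H^1$. Hence $s\mapsto j(K_{s,0})$ is a smooth map $\mathcal H\to H^1(0,1)^5$, and so it is Lipschitz near $0$. Its value at $0$ is $(1,\theta,0,0,0)$, and the parameter $\mu$ is simply added to $w_0$.

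Thus there is an absolute constant $r>0$ such that on
$$\mathcal B=\{(s,\mu):\ \|s\|\le r,\ |\mu|\le M+1\}$$
we have $a\le2$ and $|w-\mu|,|w'|,|w''|\le\frac12$. Moreover, for two points of $\mathcal B$, the functions $j=j(K_{s,\mu})$ and $j_*=j(K_{s_*,\mu_*})$ satisfy
$$\|j'\|\le C,\qquad \|j-j_*\|_{H^1}\le C\bigl(\|s-s_*\|+|\mu-\mu_*|\bigr).\tag{5}$$

**Step 3. The increment of $\sigma$ gains one derivative.** Let $K=K_{s,\mu}$ with $(s,\mu)\in\mathcal B$, and write $\Phi(x,w(x))=(X(x),Y(x))$. Since $X'=1+A_x+A_yw'\ge\frac12$, we have
$$\Phi\circ K=(\tilde u,\tilde w\circ\tilde u),\qquad \tilde u=X\circ u,\quad \tilde w=Y\circ X^{-1}.$$
With $\tau=(1,w')$,
$$(X',Y')=D\Phi\,\tau,\qquad (X'',Y'')=D\Phi\,(0,w'')+D^2\Phi(\tau,\tau).$$
Because $\det D\Phi=1$, it follows that
$$\tilde w''\circ X=\frac{X'Y''-Y'X''}{(X')^3}=\frac{w''+E}{(X')^3},\qquad E:=\det\bigl(D\Phi\,\tau,\ D^2\Phi(\tau,\tau)\bigr).$$
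Note that $E$ depends only on $x,w,w'$. The formula shows that $\tilde w\in H^3(\mathbb T)$, so $\Phi\circ K$ is a curve. Differentiating it once more and using $\tilde a=(X'\circ u)\,a$, we obtain
$$\frac{\tilde a'}{\tilde a}=\frac{a'}{a}+a\,\Bigl(\frac{X''}{X'}\Bigr)\circ u,\qquad
\tilde a^4\tilde w_3=a^4w_3+a^4\Bigl(E'-3(w''+E)\frac{X''}{X'}\Bigr)\circ u .$$

The two increments contain neither $a'$ nor $w'''$. That is,
$$\sigma(\Phi\circ K)=\sigma(K)+R\circ j(K)\quad\text{in }\mathcal H,\tag{6}$$
where $R$ is a fixed $\mathbb R^2$-valued function of five real variables $(a,u,w_0,w_1,w_2)$, and is $1$-periodic in $u$.

By the chain rule, each component of $R$ is a polynomial in $a$, $w_1$, $w_2$, $(1+A_x+A_yw_1)^{-1}$ and the derivatives of $A,B$ of orders $1$ to $3$ at $(u,w_0)$. Every monomial contains at least one of these derivatives. Hence
$$\|R\|_{C^2}\le C\varepsilon$$
on the convex set $\{0\le a\le2,\ u\in\mathbb R,\ |w_0|\le M+2,\ |w_1|\le1,\ |w_2|\le1\}$.

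**Step 4. The contraction.** Since $R$ is periodic in $u$, the function $R\circ j(K)$ lies in $H^1(\mathbb T;\mathbb R^2)$. Define $\Psi:\mathcal B\to\mathcal H$ by
$$\Psi(s,\mu)=L\bigl(R\circ j(K_{s,\mu})\bigr).$$
From $(R\circ j)'=DR(j)\,j'$ we get $\|(R\circ j)'\|\le C\varepsilon\|j'\|$ and
$$\|(R\circ j-R\circ j_*)'\|\le C\varepsilon\bigl(\|j'-j_*'\|+\|j-j_*\|_\infty\|j_*'\|\bigr).$$
By (2), (5) and $n\varepsilon\le\delta$, this gives
$$\|\Psi(s,\mu)\|\le C\delta,\qquad \|\Psi(s,\mu)-\Psi(s_*,\mu_*)\|\le C\delta\bigl(\|s-s_*\|+|\mu-\mu_*|\bigr).\tag{7}$$

Fix $\delta$ so that $C\delta\le\min(r,\frac12)$. For each $|\mu|\le M+1$, the map $\Psi(\cdot,\mu)$ is then a contraction of the ball $\|s\|\le r$. Its fixed point $s(\mu)$ satisfies $\|s(\mu)-s(\mu_*)\|\le|\mu-\mu_*|$.

Put $s=s(\mu)$ and $K=K_{s,\mu}$. By (2) and (6), the following holds in $\mathcal H$:
$$\sigma\bigl(K(\cdot+\alpha)\bigr)=s(\cdot+\alpha)=s+R\circ j(K)=\sigma(\Phi\circ K).$$
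By Step 2 there are therefore numbers $\lambda,\nu$ with
$$\Phi(K(\theta))=K(\theta+\alpha)+(\lambda,\nu)\qquad\text{for all }\theta.\tag{8}$$

**Step 5. Removing the translation.** By (8), $\oint_{\Phi\circ K}y\,dx=\oint_Ky\,dx+\nu$. So $\nu=0$ by (a).

The first component of (8) reads
$$u(\theta)+\alpha+A(K(\theta))=u(\theta+\alpha)+\lambda .$$
Since $u-\mathrm{id}$ is periodic, integration gives $\lambda=\int A\circ K$. This is a continuous function of $\mu$. By (b) and $|w-\mu|\le\frac12$, it is positive at $\mu=M+1$ and negative at $\mu=-M-1$. So it vanishes for some $\mu$. For that value, (8) says that $\Phi$ maps the graph of $w$ onto itself. ∎

## 3. Proof of Theorem 1

Dividing both $x$ and $t$ by $S$ leaves $p$ and the form of (1) unchanged, so we assume $S=1$. The primitives $F(t)=\int_0^tf$ and $G(x)=\int_0^xg$ are periodic. Put
$$M=2+\|F\|_\infty+2\|G\|_\infty ,$$
and let $\Pi$ be the map $(x(0),p(0))\mapsto(x(T),p(T))$. In this section constants depend only on $f$ and $g$.

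**The substitution.** For a large number $P$, let $c=v(P)\in(\frac12,1)$ and set
$$y=p-P-F(t)-G(x)/c.\tag{9}$$
Then (1) becomes
$$\dot x=c+W,\qquad \dot y=-g(x)\,W/c,\qquad W:=v\bigl(P+y+F(t)+G(x)/c\bigr)-v(P).$$
Since $F(0)=F(T)=0$, the substitution conjugates $\Pi$ to the map $\Phi(x,y)=(x+\alpha+A,\ y+B)$, where
$$\alpha=Tv(P),\qquad A=\int_0^TW\,dt,\qquad B=-\frac1c\int_0^Tg(x)W\,dt,$$
and the integrals are taken along the solution.

The function $v'(p)=(1+p^2)^{-3/2}$ and each of its derivatives are $O(p^{-3})$. Hence on $|y|\le M+3$ the functions $W$ and $gW$ have $C^5$ norms $O(P^{-3})$ in $(x,y)$, uniformly in $t$. For large $P$, a solution with $|y(0)|\le M+2$ therefore satisfies $|y(t)-y(0)|\le1$ on $[0,T]$. Its derivatives of orders $1$ to $5$ with respect to the initial point are bounded independently of $P$, by Gronwall's inequality for the variational equations. The chain rule now gives, for all $P$ above some $P_0\ge1$,
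$$\|A\|_{C^5},\ \|B\|_{C^5}\le\varepsilon:=C_0P^{-3}\qquad\text{on }|y|\le M+2.\tag{10}$$

**Hypotheses (a) and (b).** The vector field (1) is divergence free, so $\det D\Pi=1$. For a loop that goes once around the cylinder and is carried by the flow,
$$\frac d{dt}\oint p\,dx=\oint\bigl(g(x)+f(t)\bigr)\,dx+\oint p\,v'(p)\,dp=f(t).$$
As $f$ has mean zero, $\Pi$ preserves $\oint p\,dx$. At $t=0$ and $t=T$, the substitution (9) is the same area-preserving map, and it changes this integral by a constant. This proves (a).

If $\pm y(0)\ge M$, then $\pm(y+F+G/c)\ge1$ throughout $[0,T]$. Since $v$ is increasing, $\pm W>0$, and so $\pm A>0$. This proves (b).

**The choice of $P$.** Fix $\ell\ge P_0$ with $C_0(1+12/T)/\ell\le\delta$, and let $Q\ge\ell$. As $P$ runs through $[Q,Q+\ell]$, the number $\alpha=Tv(P)$ fills an interval of length at least
$$T\ell\,v'(2Q)\ge \frac{T\ell}{12Q^3}.$$
With $n=\lceil 12Q^3/(T\ell)\rceil$, this interval contains a number of the form $(m+\sqrt2)/n$. For the corresponding $P$,
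$$n\varepsilon\le C_0\Bigl(\frac1{Q^3}+\frac{12}{T\ell}\Bigr)\le\delta .$$
Proposition 2 applies. So for every $Q\ge\ell$, the map $\Pi$ has an invariant graph $p=P+G(x)/c+w(x)$ lying in the strip
$$Q-2M\le p\le Q+\ell+2M .$$

**Conclusion.** The homeomorphism $\Pi$ of the plane permutes the two sides of such a graph. It changes $p$ by a bounded amount, so it maps each side onto itself.

Given a solution, write $p_k=p(kT)$ and $p_k^\pm=\max(\pm p_k,0)$. For any $i\in\mathbb Z$, take $Q=p_i^++\ell+2M$. The solution lies below the graph at time $iT$, and hence at every time $kT$. Therefore
$$p_k^+\le p_i^++2\ell+4M\qquad\text{for all }i,k\in\mathbb Z .$$
The reflection $(x,p)\mapsto(-x,-p)$ replaces $f(t),g(x)$ by $-f(t),-g(-x)$, which satisfy the same hypotheses. It gives a bound of the same kind for $p_k^-$. Thus $|p_k-p_0|$ is bounded by a constant depending only on $f$ and $g$. Finally, $|\dot p|\le\|f\|_\infty+\|g\|_\infty$ controls $p$ between the times $kT$. ∎

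## 4. Complement: three derivatives suffice

This section is not needed for Theorem 1 or for Marò's theorem. It uses the Schauder–Tychonoff theorem: a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.

**Theorem 3.** *Theorem 1 holds for $g\in C^3$.*

*Proof.* We save one derivative in each of Sections 2 and 3.

*Proposition 2 holds with $C^4$ in place of $C^5$.* In this case $\|R\|_{C^1}\le C\varepsilon$, so the first bound in (7) still holds. Let $\lambda(s,\mu)=\int A\circ K_{s,\mu}$. Then $|\lambda|\le\frac14$, and $\lambda$ has the sign of $\mu$ when $|\mu|\ge M+\frac12$. Hence
$$(s,\mu)\mapsto\bigl(\Psi(s,\mu),\ \mu-\lambda(s,\mu)\bigr)$$
maps $\mathcal B$ into itself. The set $\mathcal B$ is convex, and it is compact and metrizable in the weak topology.

To check continuity, recall that integration turns weak convergence in $L^2$ into uniform convergence. Along a weakly convergent sequence in $\mathcal B$, formulas (3) and (4) then show in turn that $a$ converges uniformly, $w_3$ weakly, and $j$ uniformly, each to its value at the limit point. So $\lambda$ and every Fourier coefficient of $\Psi$ converge. Since $\Psi$ is bounded, the map is weakly continuous. At a fixed point, (8) holds as before, and the computations of Step 5 give $\lambda=\nu=0$.

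*For $g\in C^3$, estimate (10) holds in $C^4$.* Put
$$\gamma=\sqrt{1+p^2},\qquad \gamma_0=\sqrt{1+P^2},\qquad z=\gamma-\gamma_0-G(x)-cF(t).$$
For $p>0$ we have $\dot x=V(\gamma):=\sqrt{1-\gamma^{-2}}$ and $\dot\gamma=(g+f)\dot x$. Therefore
$$\dot x=c+W,\qquad \dot z=f(t)\,W,\qquad W=V\bigl(\gamma_0+z+G(x)+cF(t)\bigr)-V(\gamma_0).$$
This system contains $G\in C^4$ but not $g$, and each derivative of $V$ is $O(\gamma^{-3})$. As in Section 3, its time-$T$ map is $(x+\alpha,z)+O(P^{-3})$ in $C^4$ on any fixed strip.

The second and higher derivatives of $p\mapsto\sqrt{1+p^2}$ near $P$, and of its inverse near $\gamma_0$, are $O(P^{-3})$. At $t=0$ and $t=T$, Taylor's formula thus gives
$$z=cy+O(P^{-3}),\qquad y=z/c+O(P^{-3})$$
in $C^4$ on fixed strips. Composing the three maps yields $\Phi(x,y)=(x+\alpha,y)+O(P^{-3})$ in $C^4$. The rest of Section 3 is unchanged. ∎
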